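\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}

\begin{document}
\title{From FPU to Toda and KdV\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider Fermi--Pasta--Ulam chains with arbitrarily many particles and
arbitrary long wave data of amplitude $\mu^2$ and wavelength $\mu^{-1}$.
The specific energy $\epsilon\sim\mu^4$ is independent of the number $N$
of particles. We prove that the solution follows the Toda solution with
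the same data, at every site, up to time $\epsilon^{-1+\delta}$. This
exceeds the KdV time $\epsilon^{-3/4}$ by a power of $\epsilon$. We deduce
a KdV approximation on such times, and the persistence of the FPU
recurrence in the thermodynamic limit. The proof rests on a stability
theorem for the Toda lattice: at any amplitude, and uniformly in $N$, the
distance between two solutions grows at most linearly in time, up to
logarithms. It is obtained from a two-phase inequality for subharmonic
functions of the spectral parameter.
\end{abstract}

\section{Introduction}

A chain of anharmonic oscillators started in a long wave keeps returning
close to its initial state \cite{FPU}. The accepted explanation is that
the chain shadows an integrable system, either the Korteweg--de Vries
equation \cite{ZK} or, more accurately, the Toda lattice \cite{FFM,BCP}.
The FPU problem asks whether the phenomenon survives when $N\to\infty$ at
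fixed energy per particle. This question motivated Bambusi, Kappeler and
Paul \cite{BKP1,BKP2} to show that the spectrum, the actions and the
frequencies of the Toda lattice converge to those of two KdV equations.

For waves of length $\mu^{-1}$ and amplitude $\mu^2$, the KdV dynamics
unfolds on times of order $\mu^{-3}$. The approximation was justified on
this scale in \cite{SW,BP}; for refinements concerning regularity and
longer times see \cite{HKY,KL1,KL2,HJ}. Bambusi and Maspero \cite{BM}
proved that small data remain in a packet of low modes up to time
$\mu^{-4}$. These results, as well as \cite{BKP1,BKP2}, concern decaying
solutions or rings with $N\sim\mu^{-1}$. In both cases the specific energy
vanishes as $N\to\infty$, as it does in \cite{BP2}. At fixed specific
energy one has adiabatic invariants in thermal equilibrium
\cite{MBC,GMMP}, but these do not describe trajectories. The survey
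\cite{BCM} names two limitations of the approximation theory: the
restriction to the time $\mu^{-3}$, and the restriction to vanishing
energy. We remove both.

The obstacle is that integrability does not by itself give stability
uniformly in $N$. The action-angle variables of the Toda lattice develop
singularities arbitrarily close to the equilibrium as $N$ grows \cite{BM}.
The large scale behavior for random data was recently determined in
\cite{AN1,AN2}. For general bounded data, however, the only stability
bounds we know of are exponential in time \cite{IST}. Our first result
replaces the exponential by an almost linear bound, which is optimal up to
logarithms. We then prove a version adapted to the KdV scaling and apply
it to FPU chains.

\section{Statement of main results}

The FPU chain with potential $V$ is the system
\begin{equation}\label{fpu}
\ddot q_n=V'(r_n)-V'(r_{n-1}),\qquad r_n=q_{n+1}-q_n,\quad p_n=\dot q_n,
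\quad n\in\Z .
\end{equation}
We write $u=(r,p)$. A ring of $N$ particles corresponds to $N$-periodic
$u$, so all statements below hold for rings, with constants independent of
$N$. The Toda lattice is the case $V_T(r)=e^{-r}+r-1$. We denote by
$\|\cdot\|$ the supremum norm over $n$.

\begin{theorem}\label{T1}
For every $C_0$ there is $C$ such that any two solutions $q,\tilde q$ of
the Toda lattice with $\|u(0)\|,\|\tilde u(0)\|\le C_0$ satisfy, for all
$t\in\R$,
\[
\|(q-\tilde q,p-\tilde p)(t)\|\le C(1+|t|)\log^C(3+|t|)\,
\|(q-\tilde q,p-\tilde p)(0)\| .
\]
\end{theorem}

The solutions $q_n(t)+ct$ show that the factor $|t|$ is necessary.

To describe long waves, let $(\nabla f)_n=f_{n+1}-f_n$ and
\[
\|f\|_{\kappa,J}=\max_{0\le j\le J}\kappa^{-j}\|\nabla^jf\| .
\]
We assume that $V$ is smooth near $0$ and that, for some integer $\nu\ge4$,
\[
\text{(V)}\qquad V(r)-V_T(r)=O(r^\nu).
\]
Up to normalization, any potential with $V''(0)>0$ and $V'''(0)\ne0$
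satisfies (V) with $\nu=4$.

\begin{theorem}\label{T2}
Let $V$ satisfy {\rm (V)}. For any $0<\delta<1$ and $C_0$ there exist $J$
and $\mu_0>0$ with the following property. Let $0<\mu<\mu_0$ and
$\|u(0)\|_{\mu,J}\le C_0\mu^2$, and let $u$ and $u^T$ be the FPU and Toda
solutions with this datum. Then $u$ exists for $|t|\le\mu^{-\nu+\delta}$,
and
\[
\sup_{|t|\le T}\|u(t)-u^T(t)\|\le\mu^{2-\delta}(\mu^\nu T)^2
\qquad\text{for }\ \mu^{-3}\le T\le\mu^{-\nu+\delta}.
\]
\end{theorem}

\begin{remark}\rm
At the final time the error is $\mu^{2+\delta}$, which is small compared
with the amplitude. In terms of $\epsilon=\mu^4$, the time is almost
$\epsilon^{-\nu/4}$, that is $\epsilon^{-1}$ for the generic chain. No
decay, periodicity or randomness of the data is assumed. We do not prove
that this time is optimal, and we say nothing about later times.
\end{remark}

Next we turn to KdV. Let $U(x,\tau)$ and $W(x,\tau)$ be solutions of
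$U_\tau=-U_{xxx}+6UU_x$ which are bounded on $\R^2$ together with all
their derivatives. Examples are smooth periodic, finite gap and rapidly
decaying solutions. Choose $\mathcal U$ with $\mathcal U_x=U$ and
$\mathcal U_\tau=-U_{xx}+3U^2$, and choose $\mathcal W$ likewise. With
$\tau=\mu^2s/24$, define $X,Y,\Phi$ as functions of $(x,s)$ by
\begin{gather*}
X=x-s+\tfrac{\mu^2}8\mathcal W(Y,-\tau),\qquad
Y=x+s+\tfrac{\mu^2}8\mathcal U(X,\tau),\\
\Phi=\tfrac12\big(\mathcal U(X,\tau)+\mathcal W(Y,-\tau)\big).
\end{gather*}
For small $\mu$ the first line is solved by contraction. It describes the
phase shifts which the two waves impose on each other. Let $C_b^\infty$ be
the space of functions with all derivatives bounded.

\begin{theorem}\label{T3}
Let $V$ satisfy {\rm (V)} and let $0<2\delta<\theta\le2$. Consider the data
\[
q_n(0)=\mu\big(\Phi(\mu n,0)+\mu^\theta\phi_0(\mu n)\big),\qquad
p_n(0)=\mu^2\big(\Phi_s(\mu n,0)+\mu^\theta\phi_1(\mu n)\big),
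\]
with $\phi_0',\phi_1$ in a bounded subset of $C_b^\infty$. For $\mu$ small,
$1\le\mathcal T\le\mu^{-\theta/2+\delta}$ and $|t|\le\mathcal T\mu^{-3}$,
the solution of \eqref{fpu} satisfies, for all $n$,
\[
\big|r_n-\tfrac{\mu^2}2(U+W)\big|+\big|p_n-\tfrac{\mu^2}2(W-U)\big|
\le C\mu^3+\mu^{2+\theta-\delta}\mathcal T^2 .
\]
Here $U=U(X,\tau)$ and $W=W(Y,-\tau)$ are evaluated at $(x,s)=(\mu n,\mu t)$.
\end{theorem}

\begin{corollary}\label{C4}
Suppose in addition that $U,W$ are $1$-periodic in $x$ with mean zero. For
every $\varepsilon>0$ there is $\tau_0$ such that, for $\mu$ small, every
subinterval of $[0,\mu^{-3-\theta/2+\delta}]$ of length $\tau_0\mu^{-3}$
contains a time $t$ with $\|u(t)-u(0)\|\le\varepsilon\mu^2$.
\end{corollary}

The perturbation $(\phi_0,\phi_1)$ need not be periodic, and it may carry
energy proportional to $N$. In this sense the FPU recurrence persists in
the thermodynamic limit, for a number of returns which grows as a power of
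$1/\mu$.

\medskip
{\em Organisation of paper:} Section \ref{S3} expresses the linearized
Toda flow as a contour integral. Section \ref{S4} contains the lemma used
to estimate it, and Section \ref{S5} proves Theorem \ref{T1}. Section
\ref{S6} shows that long waves stay long, and Section \ref{S7} analyzes
the linearized flow along them. The remaining results are proved in
Section \ref{S8}. Classical inequalities are collected in the appendix.

\medskip
{\em Methods:} The use of squared eigenfunctions for linearized integrable
equations is classical \cite{Sa}, and so are the trace formulas and the
recursion for the Toda hierarchy \cite{Te}. Non-analytic contour
deformations are modelled on \cite{MM}. The division of the spectrum into
two edges and a bulk follows \cite{BKP1}. The new point is the choice of
the contour. For general data there is no explicit phase function, so we
follow the set where two Weyl solutions are in balance. We treat this set
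as a two-phase free boundary, in the spirit of \cite{ACF}.

\section{The linearized Toda flow}\label{S3}

In Flaschka's variables $b_n=-p_n$, $a_n=e^{-r_n/2}$, the Toda equations
read $\dot b_n=a_n^2-a_{n-1}^2$, $\dot a_n=\frac12a_n(b_{n+1}-b_n)$.
Equivalently $\dot L=[B,L]$, where
\[
(L\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1},\qquad
(B\psi)_n=\tfrac12(a_n\psi_{n+1}-a_{n-1}\psi_{n-1}).
\]
The spectrum of $L$ on $\ell^2(\Z)$ is conserved, so $a$ and $b$ stay
bounded. Let $\Sigma$ be the convex hull of the spectrum. The linearized
equation is
\begin{equation}\label{lin}
\ddot w_n=a_n^2(w_{n+1}-w_n)-a_{n-1}^2(w_n-w_{n-1}).
\end{equation}
Let $G_{nm}(t)=\partial q_n(t)/\partial p_m(0)$ be its solution with
$w(0)=0$, $\dot w(0)=\delta_m$. Gronwall's inequality with exponential
weights gives
\begin{equation}\label{LR}
|G_{nm}(t)|\le Ce^{C|t|-|n-m|}.
\end{equation}
In the same way, two bounded solutions of \eqref{fpu} whose data agree for
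$|j-n|\le d$ differ at site $n$ by at most $Ce^{C|t|-d}$. For the Toda
lattice this holds for all $t$ in the variables $a,b$. We refer to this
property as {\em locality}.

If $L\psi=z\psi$ and $\dot\psi=B\psi$, then
\begin{equation}\label{ode}
\dot\psi_n=a_n\psi_{n+1}-\tfrac{z-b_n}2\psi_n,\qquad
\tfrac d{dt}(a_n\psi_{n+1})=\tfrac{z-b_n}2a_n\psi_{n+1}-a_n^2\psi_n .
\end{equation}
For $z\notin\Sigma$ there are such solutions $\psi^\pm$ which are square
summable at $\pm\infty$ and vanish nowhere \cite{Te}. Their Wronskian
$\mathsf w=a_n(\psi_n^+\psi^-_{n+1}-\psi^-_n\psi^+_{n+1})$ is constant,
and $(z-L)^{-1}_{nm}=\psi^+_n\psi^-_m/\mathsf w$ for $n\ge m$. For fixed
$n,m,t$ put
\[
g_\pm(z)=\frac{\psi^\pm_n(t)\psi^\mp_m(0)}{\mathsf w},\qquad
E=g_+-g_-,\qquad F_n(t,z)=(z-L(t))^{-1}_{nn}.
\]
As a function of $(n,t)$, $E$ is the solution of $L\psi=z\psi$,
$\dot\psi=B\psi$ with $\psi_m(0)=0$ and $a_m\psi_{m+1}(0)=-1$. Hence $E$
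is entire in $z$ and real on $\R$. If $u(0)$ is bounded, then
\begin{equation}\label{crude}
|E(z)|\le e^{C(1+|t|+|n-m|)}\quad\text{for bounded }z .
\end{equation}
We also have
\begin{equation}\label{id}
g_+g_-=F_n(t,z)F_m(0,z),\qquad g_+^2=2g_+g_--g_-^2+E^2 .
\end{equation}

\begin{lemma}\label{L31}
$G_{nm}(t)=-\frac1{2\pi i}\oint g_+^2\,dz$, where the contour encircles
$\Sigma$ counterclockwise.
\end{lemma}

{\it Proof:} We have
$\frac d{dt}\psi_n^2=a_n\psi_n\psi_{n+1}-a_{n-1}\psi_{n-1}\psi_n$, and
\eqref{ode} gives
$\frac d{dt}(a_n\psi_n\psi_{n+1})=a_n^2(\psi_{n+1}^2-\psi_n^2)$. So the
integral solves \eqref{lin}. It grows at most exponentially in $n$, hence
it suffices to check its data at $t=0$. Let $z\to\infty$. For $n\ge m$ we
have $g_+\sim cz^{-1-(n-m)}$, with $c=1$ if $n=m$, and
$\dot g_+=(-z/2+O(1))g_+$. So the integral vanishes and its time
derivative is $\delta_{nm}$. For $n<m$, \eqref{id} allows us to replace
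$g_+^2$ by $2g_+g_--g_-^2$. This function and its time derivative are
$O(z^{-2})$. \qed

\section{Entire functions with two phases}\label{S4}

Write $z=\lambda+iy$. For $y\ne0$ set
\[
\omega=|g_+g_-|^{1/2},\qquad \Theta=\tfrac12\log|g_+/g_-| .
\]
Both functions are even in $y$, and $\Theta$ is harmonic off $\Sigma$.
Each $F_n$ maps the upper half-plane to the lower one. Using the
Schwarz--Pick lemma for the second inequality, we have for $y,y'>0$
\begin{equation}\label{basic}
2\omega\sinh|\Theta|\le|E|\le2\omega\cosh\Theta,\qquad
\omega(z)\le\frac{|z-\bar z'|^2}{yy'}\,\omega(z').
\end{equation}
Let $Q_R(\lambda_0)$ be the closed square of center $\lambda_0\in\R$ and
side $2R$. In this section $\lambda_0$ is fixed and omitted from the
notation, $\omega_R=\omega(\lambda_0+iR)$, and all constants are absolute.

Let $P$ exceed a large constant and let $\log P\le P'\le2P$. We say that
$Q_R$ is {\em of type} $(P,P')$ if
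\begin{itemize}
\item $|E|\le e^P\omega_R$ on $Q_R$, and
\item for one of the two signs, $\pm\Theta\le P'$ on
$Q_R\cap\{|y|\ge R/P\}$.
\end{itemize}
By \eqref{basic}, the first condition alone implies type $(P,2P)$.

\begin{lemma}\label{L41}
Let $Q_R$ be of type $(P,P')$. Suppose that $|\Theta(z_0)|\le1$, where
$z_0=\lambda_0+iy_0$, and that $R/P^2\le y_0\le\rho\le R/100$. Put
\[
P''=C\Big(\frac\rho R\sqrt{PP'}+\log P\Big).
\]
Then $Q_\rho$ is of type $(CP''\rho/y_0,\,P'')$. Taking $\rho=y_0$, one
also has $|\nabla\Theta(z_0)|\le CP''/y_0$.
\end{lemma}

{\it Proof:} We use the inequalities (A1)--(A4) of the appendix. Put
$\eta_1=RP^{-10}$, $\eta_2=RP^{-5}$, $K=P^{11}\omega_R$ and
$\Omega=\{z\in Q_{R/2}:|E|>K\}$.

{\em Step 1. Two points $z_\pm\in\Omega$ with $|\im z_\pm|\ge\eta_2$ and
$\pm\Theta(z_\pm)>0$ lie in different components of $\Omega$.} The zero
set of $\Theta$ separates these points, or their conjugates, in the
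rectangle $Q_{R/2}\cap\{y\ge\eta_1\}$. Since a rectangle is unicoherent, a
single component $Z$ of the zero set does so. It meets the segment joining
the two points, so it contains a point of height at least $\eta_2$. By
\eqref{basic}, $|E|\le K/e$ on $Z$.

Let $z_1\in Z$ have height $\eta_1$. Apply (A1) to
$v=\log^+(e|E|/K)\le P$ in the disc of radius $\eta_2/2$ about $z_1$. It
gives $v\le CP(\eta_1/\eta_2)^{1/2}\le1$ within distance $\eta_1$ of
$z_1$. So the segment $[z_1,\bar z_1]$ avoids $\Omega$. Therefore the map
$\lambda+iy\mapsto\lambda+i\max(|y|,\eta_1)$ sends any path in $\Omega$ to
a path which avoids $Z$. This proves the claim.

{\em Step 2.} Let $v_\pm=\log(|E|/K)$ on those components of $\Omega$ that
contain a point with $|y|\ge\eta_2$ and $\pm\Theta>0$. Let $v_\pm=0$
elsewhere. These functions are subharmonic in the interior of $Q_{R/2}$
and at most $P$. By Step 1, $v_+v_-=0$, and by \eqref{basic}
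\begin{equation}\label{vpm}
v_\pm=\max(\pm\Theta,0)+O(\log P)\qquad\text{for }|y|\ge\eta_2 .
\end{equation}
By hypothesis, one of $v_\pm$ is at most $CP'$ for $|y|\ge R/P$. At lower
heights it is at most $P\le R/|y|$. By (A3) it is at most $CP'$ on
$Q_{R/4}$. Now (A2) shows that one of $v_\pm$ is at most
$C\frac\rho R\sqrt{PP'}$ on $Q_{4\rho}$. By \eqref{vpm}, for one sign,
\[
\pm\Theta\le P''\qquad\text{on }Q_{4\rho}\cap\{|y|\ge\eta_2\}.
\]
This gives the second condition in the asserted type, because
$y_0/(CP'')\ge\eta_2$.

{\em Step 3.} The nonnegative harmonic function $P''\mp\Theta$ is at most
$P''+1$ at $z_0$. By (A4),
\[
|\Theta|\le CP''\frac{\rho^2}{y_0|y|}\qquad\text{on }
Q_{2\rho}\cap\{|y|\ge2\eta_2\}.
\]
For $\rho=y_0$ this yields the gradient estimate. By \eqref{basic}, the
subharmonic function $\log^+(|E|/\omega_\rho)$ obeys the same bound. For
$|y|\le2\eta_2$ it is at most $2P\le\rho/|y|$. By (A3) it is therefore at
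most $CP''\rho/y_0$ on $Q_\rho$. \qed

\section{Stability of the Toda lattice}\label{S5}

We now fix $n,t$ and let $m$ vary, adding the index $m$ to $E$, $\Theta$
and $\omega$ where needed. Given $R$ and a large $P$, put
\[
\ell=\log P,\qquad y_1=\frac R{P\ell^2},\qquad y^*=\max(|y|,y_1),\qquad
z^*=\lambda+iy^* .
\]
Let $\chi_m(z)=\chi(\Theta_m(z^*))$, where $\chi$ is a fixed smooth
monotone function equal to $0$ on $(-\infty,-1]$ and to $1$ on
$[1,\infty)$. By \eqref{id},
$g_+^2-\chi_mE^2=(1-\chi_m)g_+^2+\chi_m(2g_+g_--g_-^2)$. Hence
\begin{equation}\label{bdry}
|g_+^2-\chi_mE^2|\le C\omega^2\qquad\text{wherever }\
|\Theta(z)-\Theta(z^*)|\le C .
\end{equation}

\begin{proposition}\label{P51}
Let $I$ be a finite set of sites such that
$|E_m|\le e^P\omega_m(\lambda_*+iR)$ on $Q_{2R}(\lambda_*)$ for every
$m\in I$. Then, with $Q=Q_R(\lambda_*)$,
\[
\sum_{m\in I}\Big|\oint_{\partial Q}\chi_mE_m^2\,dz\Big|
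\le P\ell^C\,|F_n(t,\lambda_*+iR)| .
\]
\end{proposition}

{\it Proof:} By Stokes' formula each term is at most
$\int_Q|E_m|^2|\nabla\chi_m|\,d\lambda\,dy$. Only points with
$|\Theta_m(z^*)|\le1$ contribute. We claim that at such points
\begin{equation}\label{claim}
|\nabla\chi_m(z)|\le C\ell^3P/R,\qquad |E_m(z)|\le\ell^C\omega_m(z^*).
\end{equation}
The square $Q_R(\lambda)$ is of type $(2P,4P)$. If $y^*\le R/100$, Lemma
\ref{L41} with $\rho=y_0=y^*$ gives
$|\nabla\Theta_m(z^*)|\le C(P/R+\ell/y^*)$. If $y^*\ge R/100$, then
$|\Theta_m|\le CP$ within distance $R/200$ of $z^*$. The first bound
follows in both cases.

The second bound follows from \eqref{basic} if $|y|\ge y_1$. Otherwise we
apply Lemma \ref{L41} twice with $y_0=y_1$. The choice $\rho=R/P$ shows
that $Q_{R/P}(\lambda)$ is of type $(C\ell^3,C\ell)$. Starting from this
square and taking $\rho=y_1$, we find
\[
P''\le C\big(\ell^{-2}\sqrt{\ell^3\cdot\ell}+\log\ell\big)\le C\log\ell .
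\]
Hence $|E_m|\le\ell^C\omega_m(z^*)$ on $Q_{y_1}(\lambda)$, and
\eqref{claim} is proved.

Next we sum over $m$. Fix $z$ with $y>0$ and let
$I_z=\{m\in I:|\Theta_m(z)|\le1\}$. We claim that
\begin{equation}\label{median}
\sigma:=\sum_{m\in I_z}|F_m(0,z)|\le C/y .
\end{equation}
Normalize $|\psi^+_n(t)|=|\psi^-_n(t)|$. Then, at time $0$,
$|F_m|\le e^2|\psi_m^\pm|^2/|\mathsf w|$ for $m\in I_z$ and both signs.
Choose $m_0$ such that each of the ranges $m\le m_0$ and $m\ge m_0$
carries at least half of the sum. Then
\[
\frac{\sigma^2}4\le e^4\sum_{m\le m_0\le m'}
\big|(z-L(0))^{-1}_{m'm}\big|^2\le\frac{e^4}{y^2},
\]
because this block of the resolvent has rank one, so that its
Hilbert--Schmidt norm equals its operator norm.

Since $\omega_m^2=|F_n(t)F_m(0)|$, \eqref{claim} and \eqref{median} bound
the sum in the proposition by
\begin{equation}\label{area}
\ell^C\frac PR\int_Q\frac{|F_n(t,z^*)|}{y^*}\,d\lambda\,dy .
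\end{equation}
Write $F_n(t,z)=\int(z-\xi)^{-1}d\varsigma(\xi)$ and $z_R=\lambda_*+iR$.
For $y_1\le y\le R$ we have
$\int_{|\lambda-\lambda_*|\le R}|z-\xi|^{-1}d\lambda\le C\ell R/|z_R-\xi|$.
Therefore
\[
\int_{|\lambda-\lambda_*|\le R}|F_n(z)-F_n(z_R)|\,d\lambda
\le C\ell R^2\int\frac{d\varsigma(\xi)}{|z_R-\xi|^2}
=C\ell R\,|\im F_n(z_R)| .
\]
Insert this in \eqref{area} and use $\int_{-R}^Rdy/y^*\le C\ell$. \qed

{\it Proof of Theorem \ref{T1}:} By time reversal we may take $t\ge0$. We
first show that
\begin{equation}\label{l1}
\sum_m|G_{nm}(t)|\le C(1+t)\log^C(3+t).
\end{equation}
By \eqref{LR} only the sites $|m-n|\le C(1+t)$ matter. Take $\lambda_*=0$
and $R=4\|L\|$. Then $\omega\asymp1$ within distance $R/4$ of
$\partial Q$. By \eqref{crude}, Proposition \ref{P51} applies with
$P=C(1+t)$. Near $\partial Q$ the function $\Theta$ is harmonic and
$O(P)$, so its gradient is $O(P)$ on $\partial Q$. Thus \eqref{bdry} holds
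on all of $\partial Q$. Lemma \ref{L31} gives
$|G_{nm}|\le C+|\oint_{\partial Q}\chi_mE_m^2dz|$, and \eqref{l1} follows.

Estimate \eqref{l1} controls solutions of \eqref{lin} with $w(0)=0$. For
the data $(w^0,0)$, subtract $\phi(t)w^0$, where $\phi$ is smooth, equals
$1$ near $0$ and vanishes for $t\ge1$. The difference solves \eqref{lin}
with a force $O(\|w^0\|)$ supported in $0\le t\le1$. On this interval $u$
is bounded, so \eqref{l1} and Duhamel's formula apply. The bound for
$\dot w$ follows from those for $w$ and $\ddot w$. Finally, integrate
along the segment joining the two initial data. \qed

\section{Jacobi matrices of long waves}\label{S6}

Call $u$ {\em $(\kappa,J)$-long} if $\|u\|_{\kappa,J}\le\kappa^2$. In this
section and the next, exponents such as $\delta,D,M$ are fixed first, then
$J$ is taken large, and then $\kappa$ small. Put
\[
k=\kappa^{1-\delta},\qquad R=k^2,\qquad\eta=\kappa^M\quad(M\ge3),
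\]
\[
\mathcal D=\{z:\ |z|\le4,\ |z-2|\ge R/2,\ |z+2|\ge R/2,\
\operatorname{dist}(z,[-2,2])\ge\eta\}.
\]
For $z\in\mathcal D$ write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$, and set
$\gamma=1-|\zeta|$ and $k_z=|\zeta^{-1}-\zeta|\ge ck$. Then
\[
k_z\asymp\gamma+|\im\zeta|,\qquad
\operatorname{dist}(z,[-2,2])\asymp\gamma k_z,\qquad
|\im z|\asymp\gamma|\im\zeta| .
\]
If $u$ is $(\kappa,J)$-long, the endpoints of $\Sigma$ are
$\pm2+O(\kappa^2)$. So $\mathcal D$ has distance at least $\eta/2$ from
$\Sigma$.

\begin{lemma}\label{L61}
Let $u$ be $(\kappa,J)$-long and $z\in\mathcal D$. Then:

{\rm (i)} $\psi^\pm_{n\pm1}/\psi^\pm_n=\zeta+O(\kappa^2/k_z)$, and hence
$1/F_n=\zeta^{-1}-\zeta+O(\kappa^2/k_z)$;

{\rm (ii)} $\sum_{\pm(j-n)>0}|\psi^\pm_j|^2\asymp|\psi_n^\pm|^2/\gamma$;

{\rm (iii)} for finitely supported $h$,
$|\sum_mh_m(\psi_m^\pm)^2|\le\eta\|h\|_{\kappa,J}\sum'_m|\psi^\pm_m|^2$,
where $\sum'$ runs over the sites within distance $J$ of the support of $h$.
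\end{lemma}

{\it Proof:} By reflection it suffices to treat $\psi=\psi^+$. The ratio
$\varrho_n=\psi_{n+1}/\psi_n$ solves
$a_n\varrho_n+b_n+a_{n-1}/\varrho_{n-1}=z$. With
$\varrho=\zeta(1+\sigma)$ this reads
\[
(\zeta^{-1}-\zeta)\sigma_n=\zeta^{-1}(\sigma_n-\sigma_{n-1})+\mathcal N,
\]
where $\mathcal N=O(|u|+|\sigma|^2)$ is a smooth function of the variables
at sites $n-1$ and $n$. Iterate from $\sigma=0$ in the algebra norms
$\|\cdot\|_{\kappa,j}$. The iterates are $O(\kappa^2/k_z)$. Each step
lowers $j$ by one and gains a factor $C\kappa/k$ in the increments. After
$J/2$ steps we obtain $\tilde\varrho$ with
$\|\tilde\varrho-\zeta\|_{\kappa,J/2}\le C\kappa^2/k_z$. A sequence
$\tilde\psi$ with these ratios solves $(L-z)\tilde\psi=e\tilde\psi$, with
$\|e\|\le C\kappa^{\delta J/2}$.

Normalize $\tilde\psi_n=\psi_n=1$. We claim that
$\sum_{j>n}|\tilde\psi_j|^2\le C/\eta$. If $\gamma\ge ck_z$, then
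$\tilde\psi$ decays geometrically at a rate comparable to $\gamma$.
Otherwise $|\im\zeta|\ge ck_z$. Then $|\im z|\ge c\eta$, and
$\im\tilde\varrho$ has the sign opposite to that of $\im z$. The claim
follows from Green's identity
\[
\sum_{n<j\le n'}\im(z+e_j)|\tilde\psi_j|^2
=a_{n'}\im\tilde\varrho_{n'}\,|\tilde\psi_{n'}|^2-a_n\im\tilde\varrho_n .
\]
If $L_n$ is the restriction of $L$ to $j>n$, we thus have
$\psi=\tilde\psi-(L_n-z)^{-1}e\tilde\psi$ there. Therefore
$\|\varrho-\tilde\varrho\|\le\eta^{-2}\kappa^{\delta J/2}$, which proves
(i). The same two cases, with $e=0$ and $n'\to\infty$, give (ii).

For (iii), put $H^{(0)}=h/(\tilde\varrho^2-1)$ and
$H^{(j+1)}=-\tilde\varrho^2\nabla H^{(j)}/(\tilde\varrho^2-1)$. Each step
again gains $C\kappa/k$. The sum $H$ of the first $J/4$ terms satisfies
$|\varrho_m^2H_{m+1}-H_m-h_m|\le\eta\|h\|_{\kappa,J}$ if $J$ is large.
Multiply by $\psi_m^2$ and sum. The terms containing $H$ telescope. \qed

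The next lemma uses the Toda integrals to propagate smoothness. On a ring,
$\langle\cdot\rangle$ denotes the average over the sites and
$|f|_2=\langle f^2\rangle^{1/2}$.

\begin{lemma}\label{L62}
Let $u$ solve \eqref{fpu} on a ring of $N$ particles, where $V$ satisfies
{\rm (V)}. Let $A$ be small, depending on $J$ and $V$. Suppose that
$\|\nabla^Ju(0)\|\le A^{1+J/2}$ and that $\|u(t)\|\le A$ on $[0,t_*]$,
with $t_*\le A^{2-\nu}$. Then
\[
\|\nabla^ju(t)\|\le CA\big(A^{1/2}N^{1/(2J)}\big)^j\qquad
(0\le j\le J,\ 0\le t\le t_*).
\]
For the Toda lattice no restriction on $t_*$ is needed.
\end{lemma}

{\it Proof:} Replacing $N$ by a bounded multiple, we may assume it is
large compared with $J$. Let $\mathcal I$ be the span of the Toda
integrals $\sum\log a_n$ and $\operatorname{tr}L^j$, $j\ge1$. The gradient
of $I\in\mathcal I$ is the pair $\alpha_n=\partial I/\partial b_n$,
$\beta_n=\partial I/\partial\log a_n$. These are polynomials in $b$ and
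$c=a^2-1$. For $I=\operatorname{tr}L^{j+1}/(j+1)$ they equal $(L^j)_{nn}$
and $2a_n(L^j)_{n,n+1}$. Computing $L^{j+1}=LL^j=L^jL$, we see that for
each $I\in\mathcal I$ there is $I'\in\mathcal I$ with
\begin{align*}
\alpha'_n&=b_n\alpha_n+\tfrac12(\beta_n+\beta_{n-1}),\\
\beta_n'-\beta'_{n-1}&=b_n(\beta_n-\beta_{n-1})
+2(a_n^2\alpha_{n+1}-a_{n-1}^2\alpha_{n-1}).
\end{align*}
Subtracting a multiple of $\sum\log a_n$, we arrange that $\beta'=0$ at
$u=0$.

Give $b$ and $c$ the weight $2$, and $\nabla$ the weight $1$. A polynomial
has weight at least $d$ if it is a combination of products of shifted
differences of total weight at least $d$. On the part of lowest weight,
$\nabla$ acts as $\partial_x$ does on differential polynomials. So it
raises the weight of a nonzero polynomial without constant term by exactly
one.

Suppose that $(\alpha,\beta)$ has no constant term and has weight at least
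$d$. It follows that $\alpha'_n=\frac12(\beta_n+\beta_{n-1})$ and
$\beta'_n=2(\alpha_n+\alpha_{n+1})$, up to nonlinear terms of weight at
least $d+2$. So, up to such terms, $4I-I''$ has gradient
$-\Delta(\alpha,\beta)$, where $\Delta$ is the discrete Laplacian. The
energy has gradient $(b,2c)$. By induction there is $I_J\in\mathcal I$
with gradient
\[
(-\Delta)^J(b,2c)+\text{nonlinear terms of weight at least }2J+2 .
\]

Put $\mathcal E=N^{-1}(I_J(u)-I_J(0))$. Along the segment $\sigma u$,
\[
\mathcal E=\int_0^1\big\langle\alpha(\sigma u)\,b
-\tfrac12\beta(\sigma u)\,r\big\rangle\,d\sigma .
\]
A term with $i\ge3$ factors contains at least $2(J+2-i)$ differences. By
(A5) it is $O(A^{J-l}|\nabla^lu|_2^2)$ for some $0\le l<J$. Interpolating,
we get
\[
\tfrac14|\nabla^Ju|_2^2-CA^{J+2}\le\mathcal E\le|\nabla^Ju|_2^2+CA^{J+2}.
\]
Since $I_J$ is a Toda integral, $\dot{\mathcal E}=-\langle\alpha f\rangle$,
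where $f_n=g(r_n)-g(r_{n-1})$ and $g=V'-V_T'=O(r^{\nu-1})$. Apply (A5)
again, with $A^{2-\nu}g(r)$ as one of the factors. This gives
$|\dot{\mathcal E}|\le CA^{\nu-2}(|\nabla^Ju|_2^2+A^{J+2})$. By Gronwall's
inequality, $|\nabla^Ju|_2\le CA^{1+J/2}$ on $[0,t_*]$. Hence
$\|\nabla^Ju\|\le CN^{1/2}A^{1+J/2}$, and we interpolate with
$\|u\|\le A$. \qed

\begin{proposition}\label{P63}
If $u(0)$ is $(\kappa,J)$-long, then the Toda solution is
$(\kappa^{1-2\delta},J)$-long for $|t|\le\kappa^{-D}$.
\end{proposition}

{\it Proof:} Multiply the datum by a smooth cutoff of length
$\kappa^{-D-1}$ and extend it periodically. This changes
$\|u(0)\|_{\kappa,J}$ by a bounded factor, which is harmless. By locality
we may thus assume that $u$ has period $N\asymp\kappa^{-D-1}$.

Take $M=2D+10$. For $|\lambda|\le2-R$, Lemma \ref{L61}(i) gives
$|\im F_n(0,\lambda+i\eta)|\ge c$. On the other hand this quantity is at
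most $\eta/\operatorname{dist}(\lambda,\operatorname{spec}L)^2$. So each
of the $N-1$ spectral gaps meets $[-2+R,2-R]$ in a set of length
$O(\sqrt\eta)$. The total length of the gaps is therefore $O(R)$.

Let $\lambda_0,\dots,\lambda_{2N-1}$ be the band edges, which are
conserved. The trace formulas \cite{Te} state that
\[
b_n=\tfrac12\sum\lambda_j-\sum\xi_j,\qquad
b_n^2+2(a_n^2+a_{n-1}^2)=\tfrac12\sum\lambda_j^2-\sum\xi_j^2,
\]
with one point $\xi_j=\xi_j(n,t)$ in each closed gap. Hence, for all $t$,
we have $b_n=O(R)$ and $a_n^2+a_{n-1}^2=2+O(R)$. The equations of motion
give $\ddot b_n=O(R)$, and so $a_n^2-a_{n-1}^2=\dot b_n=O(R)$. Thus
$\|u(t)\|\le CR$ for all $t$. Now apply Lemma \ref{L62} with $A=CR$,
taking $J$ so large that $N^{1/(2J)}\le\kappa^{-\delta/2}$. \qed

\section{The linearized flow along long waves}\label{S7}

The bound \eqref{l1} does not see the smallness of the wave. The next
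result shows that, on long waves, $G$ differs from d'Alembert's kernel by
an amount which is smaller by the amplitude $\kappa^2$.

\begin{proposition}\label{P71}
Let $\kappa^{-3}\le T\le\kappa^{-D}$ and $0\le t\le T$. If the Toda
solution is $(\kappa,J)$-long on $[0,t]$, then
\[
\Big|\sum_mG_{nm}(t)h_m-\frac12\sum_{|m-n|\le t}h_m\Big|
\le\kappa^{2-3\delta}\,T\,\|h\|_{\kappa,J}.
\]
\end{proposition}

By \eqref{LR} and a smooth cutoff, we may assume that $h$ is supported in
$|m-n|\le CT$, and we consider only such $m$. We take $M=10D+10$ in
Section \ref{S6}. Let $m_\pm=n\pm t$ be the feet of the two
characteristics.

\begin{lemma}\label{L72}
{\rm (i)} $|g_\pm|\le C/k$ for $|\lambda|\le2-R/2$, $|y|=\eta$. Moreover
$|E|\le C/k$ for $|\lambda|\le2-R$, $|y|\le\eta$.

{\rm (ii)} For $z\in\mathcal D$ with $|z\mp2|\le4R$,
\[
|g_+|\le\tfrac Ck\,e^{C\gamma\max(m-m_\pm+CRt,\,0)},\qquad
|g_-|\le\tfrac Ck\,e^{C\gamma\max(m_\pm-m+CRt,\,0)} .
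\]
\end{lemma}

{\it Proof:} Write $\psi=\psi^+$ and $S_j=\sum_{i>j}|\psi_i|^2$. We have
$g_+=F_m(0)\psi_n(t)/\psi_m(0)$. By Lemma \ref{L61},
\[
|g_+|^2\le Ck^{-2}S_n(t)/S_m(0),\qquad0\le\log(S_{j-1}/S_j)\le C\gamma .
\]
Further, $\dot S_j=-a_j\operatorname{Re}(\bar\psi_j\psi_{j+1})=O(\gamma S_j)$.

(i) Here $\gamma\le C\eta/k\le1/T$, so $S_n(t)\le CS_m(0)$. The same
argument applies to $g_-$. The bound on $E$ follows from the maximum
principle in the rectangle $|\lambda|\le2-R/2$, $|y|\le\eta$. On its short
sides we use \eqref{crude}. Their harmonic measure is $O(e^{-cR/\eta})$.

(ii) Near $z=2$ we have $\nabla\psi=O(k|\psi|)$ by Lemma \ref{L61}, and
$\Delta\psi=O(R|\psi|)$ by the eigenvalue equation. Hence
\[
\dot S_j=-\tfrac12\big(|\psi_j|^2+|\psi_{j+1}|^2\big)(1+O(R)),\qquad
\Delta|\psi|^2=O(R|\psi|^2).
\]
Set $S(x,t)=\sum_j\mathcal B(x-j)S_j(t)$, where $\mathcal B$ is the
centered quadratic B-spline. Then $-\partial_xS$ and, up to a factor
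$1+O(R)$, $-\partial_tS$ are averages of nearby values of $|\psi_j|^2$.
Both averages have barycenter $x+\frac12$. So
$\partial_tS=(1+O(R))\partial_xS$, with $\partial_xS<0$. It follows that
$S(n,t)\le S(n+t-CRt,0)$, which gives the bound on $g_+$.

For $g_-$ use $\sum_{i\le j}|\psi_i^-|^2$, which obeys the same transport
equation and increases with $j$. Near $z=-2$ replace $\psi_j$ by
$(-1)^j\psi_j$. This reverses the sign of the velocity. \qed

{\it Proof of Proposition \ref{P71}:} Let $\|h\|_{\kappa,J}=1$. In Lemma
\ref{L31} take as contour the boundary of
\[
Q_R(-2)\cup\{|\lambda|\le2,\ |y|\le\eta\}\cup Q_R(2),
\]
and let $\Gamma_\pm$ be its part in $\pm\lambda\ge0$. It suffices to prove
\begin{equation}\label{half}
\frac1{2\pi i}\sum_mh_m\int_{\Gamma_\pm}g_+^2\,dz
=\pm\frac12\sum_{m\ge m_\pm}h_m+O\big(RT\log^C(1/\kappa)\big).
\end{equation}
We treat $\Gamma_+$; the proof for $\Gamma_-$ is the same. Let $d=C_1RT$
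with $C_1$ large, so that $d\ge1/\kappa$. Using cutoffs which are smooth
on the scale $d$, write $h=h^1+h^2+h^3$. The three pieces are supported in
$m\le m_+-d$, in $|m-m_+|\le2d$, and in $m\ge m_++d$, respectively.

{\em The piece $h^1$.} By Lemma \ref{L72}, $|g_+|\le C/k$ on $\Gamma_+$
for $m$ near the support of $h^1$. As a function of $m$, $g_+$ is a
multiple of $\psi^-_m(0)$. By Lemma \ref{L61}(iii) the contribution is
$O(\eta T/R)$, which is negligible.

{\em The piece $h^3$.} We use \eqref{id}. The integral of $E^2$ over
$\Gamma_+$ equals its integral over $[-i\eta,i\eta]$, which is
$O(\eta/R)$. The term $g_-^2$ is negligible by the argument used for
$h^1$. In the remaining term we deform $\Gamma_+$, keeping its endpoints,
to a contour in $\mathcal D$ on which $k_z\asymp1$. Lemma \ref{L61}(i)
gives
\[
\frac1{2\pi i}\int_{\Gamma_+}2g_+g_-\,dz
=\frac1{2\pi i}\int\frac{2\,dz}{z^2-4}+O(\kappa^2)=\frac12+O(\kappa^2).
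\]
So $h^3$ contributes $\frac12\sum_{m\ge m_+}h_m+O(d)$.

{\em The piece $h^2$.} The two segments with $|y|=\eta$ are negligible,
again by Lemmas \ref{L72}(i) and \ref{L61}(iii). Let $Q=Q_R(2)$. Lemma
\ref{L72} and the maximum principle give $|E|\le Ck^{-1}e^{Ckd}$ on
$Q_{2R}(2)$. Also $\omega\asymp1/k$ on $\mathcal D\cap Q_{2R}(2)$. So
Proposition \ref{P51} applies with $P=Ckd$, and yields
\[
\sum_{|m-m_+|\le2d}\Big|\oint_{\partial Q}\chi_mE_m^2\,dz\Big|
\le d\log^C(1/\kappa).
\]
It remains to check \eqref{bdry} on $\Gamma_+\cap\partial Q$ for
$|y|\le y_1$. Near the right side of $Q$, $\Theta$ is harmonic and $O(P)$,
so it varies by $O(y_1P/R)=O(1)$. On the left side we have
$\gamma d\le Cy_1d/k\le C$, so $|\Theta|\le C$ by Lemma \ref{L72}(ii).
Therefore $g_+^2-\chi_mE_m^2=O(1/R)$ on $\Gamma_+\cap\partial Q$, and its
integral is $O(1)$ for each $m$. The part of $\partial Q$ outside
$\Gamma_+$ contributes $O(\eta/R)$, by Lemma \ref{L72}(i). Summing over
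the $O(d)$ values of $m$ proves \eqref{half}. \qed

\section{Comparison of FPU, Toda and KdV}\label{S8}

We first show that any long wave which almost solves the Toda equations is
close to a Toda solution.

\begin{proposition}\label{P81}
Given $\delta>0$ and $D$, there are $J$ and $\kappa_0$ such that the
following holds for $\kappa<\kappa_0$. Let $\kappa^{-3}\le T\le\kappa^{-D}$,
$\kappa^D\le\Lambda\le\kappa^2/T$ and $t_*\le T$. Suppose that on
$[0,t_*]$
\[
\ddot q_n=V_T'(r_n)-V_T'(r_{n-1})+f_n,\qquad
\|u\|_{\kappa,J}\le\kappa^2,\qquad\|f\|_{\kappa,J}\le\Lambda .
\]
Then the Toda solution with the same data satisfies
$\|u-u^T\|\le\kappa^{3-\delta}\Lambda T^2$ on $[0,t_*]$.
\end{proposition}

{\it Proof:} Let $\delta'$ be a small multiple of $\delta$ and
$\kappa'=\kappa^{1-\delta'}$. By Proposition \ref{P63}, the Toda solution
issued from the state at any time $s\le t_*$ remains $(\kappa',J)$-long
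for a time $T$. Let $G^s$ be its kernel. Differentiating this solution
with respect to $s$ gives the Alekseev--Gr\"obner formula
\[
w_n(t):=q_n(t)-q^T_n(t)=\int_0^t\sum_mG^s_{nm}(t-s)f_m(s)\,ds .
\]
By Proposition \ref{P71}, $w=w^0+w^1$, where
\[
w^0_n(t)=\frac12\int_0^t\sum_{|m-n|\le t-s}f_m(s)\,ds,\qquad
\|w^1\|\le\Xi:=\kappa^{2-3\delta'}\Lambda T^2 .
\]
For $1\le j\le J$ we have $\|\nabla^jw^0\|\le\kappa^{j-1}\Lambda T$. Since
$\nabla w=r-r^T$, it follows that $\|\nabla^Jw^1\|\le3(\kappa')^{J+1}$.
Interpolate between this bound and $\|w^1\|\le\Xi$. As
$\Xi\ge\kappa^{D}$ and $\Lambda T\le\kappa\Xi$, we get for $J$ large
\[
\|\nabla^jw\|\le C\kappa^{j-3\delta'}\Xi\qquad(j=1,2).
\]
The case $j=1$ is the required bound for $r-r^T$.

Subtracting the equations for $q$ and $q^T$ gives
$\|\ddot w\|\le C\kappa^{2-3\delta'}\Xi$. Over a time interval of length
$1/\kappa$, $w$ changes by at most $2\Xi+C\Lambda T/\kappa\le C\Xi$.
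Together with $\dot w(0)=0$, Taylor's formula yields
$\|p-p^T\|=\|\dot w\|\le C\kappa^{1-3\delta'}\Xi$. \qed

{\it Proof of Theorem \ref{T2}:} We may take $t\ge0$. Assume first that we
are on a ring with $N\le C\mu^{-\nu-1}$. Let $\delta'$ be small compared
with $\delta/\nu$, and put $A=\mu^{2-2\delta'}$ and
$\kappa=\mu^{1-2\delta'}$. By Proposition \ref{P63}, $\|u^T\|\le A/2$ for
$t\le\mu^{-\nu}$.

Let $t_*\le T$ be maximal such that $\|u\|\le A$ on $[0,t_*]$. Since
$2(\nu-2)\ge\nu$, we have $T\le A^{2-\nu}$. By Lemma \ref{L62}, with $J$
large, $u$ is $(\kappa,J)$-long on $[0,t_*]$. The FPU equation is the Toda
equation with the force $f_n=g(r_n)-g(r_{n-1})$, where
$g=O(r^{\nu-1})$. Thus
$\|f\|_{\kappa,J-1}\le\Lambda:=C\kappa^{2\nu-1}$, and
$\Lambda T\le\kappa^2$. Proposition \ref{P81} gives, on $[0,t_*]$,
\[
\|u-u^T\|\le C\kappa^{2\nu+2-\delta'}T^2
\le\tfrac12\mu^{2-\delta}(\mu^\nu T)^2\le\tfrac12\mu^{2+\delta}.
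\]
So $\|u(t_*)\|<A$, and therefore $t_*=T$.

For general data fix a site $n$. Multiply $u(0)$ by a smooth cutoff equal
to $1$ within distance $\mu^{-\nu-1}$ of $n$, and place the result on a
ring of length $C\mu^{-\nu-1}$. By locality, the two FPU solutions differ
at $n$ by $O(e^{-1/\mu})$, as long as $t\le T$ and $\|u\|$ stays below a
fixed small constant. The same is true of the two Toda solutions. Since
$n$ is arbitrary, $\|u\|\le2A$, the solution extends to $[0,T]$, and the
estimate follows. \qed

{\it Proof of Theorem \ref{T3}:} Let $\Psi$ solve $\Psi_{ss}=\Psi_{xx}$
with data $(\phi_0,\phi_1)$, and put
\[
\tilde q_n(t)=\mu(\Phi+\mu^\theta\Psi)(\mu n,\mu t).
\]
All derivatives of $\Phi$ and $\Psi$ of order at least one are bounded
uniformly in $x,s,\mu$. Hence $\tilde u$ is $(C\mu,J)$-long for all $t$.
By Taylor's formula, a function $\mu\varphi(\mu n,\mu t)$ of this kind
solves the Toda equation with the force
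\[
\mu^3\big(\varphi_{ss}-\varphi_{xx}-\tfrac{\mu^2}{12}\varphi_{xxxx}
+\mu^2\varphi_x\varphi_{xx}+O(\mu^4)\big).
\]
Here and below the errors are bounded in $C_b^\infty$. From the equations
for $X$ and $Y$,
\[
\tfrac12(\partial_x+\partial_s)\,\mathcal U(X,\tau)
=\mu^2\big(\tfrac18UW+\tfrac1{48}\mathcal U_\tau\big)+O(\mu^4).
\]
The same formula holds for
$\frac12(\partial_x-\partial_s)\mathcal W(Y,-\tau)$, with
$\mathcal W_\tau$ in place of $\mathcal U_\tau$. Therefore
\[
\Phi_{ss}-\Phi_{xx}=-\mu^2\big(\tfrac14(U_xW+UW_x)
+\tfrac1{24}(U_\tau+W_\tau)\big)+O(\mu^4).
\]
Since $\Phi_x=\frac12(U+W)+O(\mu^2)$, the KdV equations make the terms of
order $\mu^2$ cancel. The term $\mu^\theta\Psi$ adds $O(\mu^{2+\theta})$.
So $\tilde q$ solves the Toda equation with a force satisfying
$\|f\|_{\mu,J}\le C\mu^{5+\theta}$.

Apply Proposition \ref{P81} and Theorem \ref{T2}, with
$T=\mathcal T\mu^{-3}$ and with $\delta/2$ in place of $\delta$. They give
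\[
\|\tilde u-u^T\|\le C\mu^{2+\theta-\delta/2}\mathcal T^2,\qquad
\|u-u^T\|\le\mu^{4-\delta/2}\mathcal T^2 .
\]
Finally,
$\tilde u=\frac{\mu^2}2(U+W,\,W-U)+O(\mu^3+\mu^{2+\theta})$. \qed

{\it Proof of Corollary \ref{C4}:} Now $\mathcal U$ and $\mathcal W$ are
$O(1+|\tau|)$. So $X-(x-s)$ and $Y-(x+s)$ tend to $0$ with $\mu$,
uniformly on the time interval considered. Smooth periodic solutions of
KdV are almost periodic in time \cite{MT}. Hence the times $\tau$ at which
both $U(\cdot,\tau)$ and $W(\cdot,-\tau)$ are uniformly within
$\varepsilon/8$ of their initial values form a relatively dense set. Given
such a time, we may change $\tau$ by $O(\mu^2)$ so that $s$ becomes an
integer. Theorem \ref{T3} then gives the claim. \qed

\appendix
\section{Auxiliary results}

In (A1)--(A3), the functions $v,v_1,v_2$ are nonnegative, continuous and
subharmonic. The sets $D_\rho\subset D_R$ are concentric discs.

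\medskip\noindent
(A1) {\em If $v=0$ on a continuum joining $D_\rho$ to $\partial D_R$, then
$\sup_{D_\rho}v\le C(\rho/R)^{1/2}\sup_{D_R}v$.} This is Beurling's
estimate \cite{Ne}.

\medskip\noindent
(A2) {\em If $v_1v_2=0$, then
$\sup_{D_\rho}v_1\,\sup_{D_\rho}v_2\le
C(\rho/R)^2\sup_{D_R}v_1\,\sup_{D_R}v_2$.} Indeed, we may assume that
neither function vanishes identically on $D_\rho$. Then each set
$\{v_j>0\}$ meets every circle of radius $s\in(\rho,R)$, in a set of
angular measure $\vartheta_j(s)$, and $\vartheta_1+\vartheta_2\le2\pi$.
The Carleman--Tsuji estimate \cite{Ts} gives
\[
\sup_{D_\rho}v_j\le C\exp\Big(-\pi\int_{2\rho}^{R/2}
\frac{ds}{s\,\vartheta_j(s)}\Big)\sup_{D_R}v_j ,
\]
and $\pi/\vartheta_1+\pi/\vartheta_2\ge2$.

\medskip\noindent
(A3) {\em If $v\le KR/|y|$ on $Q_R$, then $v\le CK$ on $Q_{R/2}$.} This is
a special case of Domar's theorem \cite{Do}.

\medskip\noindent
(A4) {\em If $h\ge0$ is harmonic in the upper half of $Q_R$, then
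$h(z)\le CR^2(yy')^{-1}h(z')$ for $z,z'$ in the upper half of
$Q_{3R/4}$.} This is Harnack's inequality.

\medskip\noindent
(A5) On a ring one has the Gagliardo--Nirenberg inequalities
\[
\big\langle|\nabla^jv|^{2l/j}\big\rangle^{j/(2l)}
\le C\|v\|^{1-j/l}|\nabla^lv|_2^{j/l}\qquad(1\le j\le l),
\]
with $C$ independent of $N$. Summation by parts and H\"older's inequality
give the following consequence. {\em Suppose that $i\ge2$ sequences
satisfy $\|v\|\le A$ and $|\nabla^lv|_2\le K$. Then the average of a
product of their shifted differences, of total order at least $2l$, is
$O(A^{i-2}K^2)$.} One also obtains Moser's inequality. {\em If
$\|u\|\le A$, $\phi(0)=0$ and $\phi^{(j)}=O(A^{1-j})$ on $[-A,A]$ for
$1\le j\le l+1$, then $|\nabla^l\phi(u)|_2\le C|\nabla^lu|_2$.}

\end{document}
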